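\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\numberwithin{equation}{section}

\def\Real{\mathbb{R}}\def\Co{\mathbb{C}}\def\Qu{\mathbb{H}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\k{\mathfrak{k}}
\def\n{\mathfrak{n}}\def\p{\mathfrak{p}}\def\l{\mathfrak{l}}
\def\a{\mathfrak{a}}\def\cc{\mathfrak{c}}\def\z{\mathfrak{z}}
\def\u{\mathfrak{u}}\def\su{\mathfrak{su}}\def\so{\mathfrak{so}}
\def\sl{\mathfrak{sl}}\def\gl{\mathfrak{gl}}\def\symp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}\def\P{\mathcal{P}}\def\Y{\mathcal{Y}}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title{Holonomy classification in arbitrary signature modulo the nilpotent radical}
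\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holonomy algebras of pseudo-Riemannian manifolds of arbitrary signature are
classified modulo the nilpotent radical. The same is done for pseudo-K\"ahler
manifolds of arbitrary signature and for torsion-free affine connections. For an
algebra preserving an isotropic subspace, the whole obstruction is carried by one
composition factor of the tangent space, or by the screen of an isotropic line.
For each admissible reductive part, the largest possible algebra is realized by a
metric, in most cases by a Ricci-flat one.
\end{abstract}

\maketitle

{\bf 2020 Mathematical Subject Codes:} 53C29, 53C50, 53C55, 53B05

\tableofcontents

\section{Introduction}

Irreducible holonomy algebras of pseudo-Riemannian manifolds are known in every
signature \cite{Ber55,Ber57,Bryant}. For the other holonomy algebras, the known
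classifications concern a small index. They cover Lorentzian manifolds
\cite{BBI93,Leistner,G06}, manifolds of signature $(2,2)$ \cite{BBI97} and
Lorentz-K\"ahler manifolds \cite{G19}. There are also results for signature
$(2,n)$ \cite{Ik} and for pseudo-hyper-K\"ahler manifolds of index 4 \cite{Bez}.

The difficulty comes from invariant isotropic subspaces. A holonomy algebra $\g$
is an extension of a completely reducible algebra, its \emph{reductive part}, by
an ideal of nilpotent endomorphisms, its \emph{nilpotent radical}. A list of the
radicals in arbitrary signature is not expected even for symmetric spaces
\cite{KO}. For the reductive part one may still ask for a list like that of
Berger. In Lorentzian signature this question is answered by Leistner's theorem
\cite{Leistner}, which is the hardest step of the Lorentzian classification.

In the present paper we answer this question in all signatures, for
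pseudo-Riemannian and for pseudo-K\"ahler manifolds. Let $N$ be a minimal
invariant isotropic subspace of the tangent space $V$. If $\dim N\geq2$, then the
action on $V/N^\perp$ must be the holonomy representation of a torsion-free
connection, and \emph{there is no other condition}. The remaining composition
factors, and the way they are coupled to this one, are arbitrary. If $\dim N=1$,
then a condition arises only when $N$ is also a maximal invariant isotropic
subspace, and it is the condition of Leistner. In the pseudo-K\"ahler case we
obtain a short explicit list for the action on $V/N^\perp$.

We also realize the largest algebra with each admissible reductive part, and we
decide which algebras containing the nilradical of a parabolic subalgebra are
holonomy algebras. The smaller radicals are not classified here, except in the
situation of Corollary~\ref{corFull}.

The results are stated in Section~\ref{secMain}. In Section~\ref{secNec} we find
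the necessary conditions. The main observation is that the holonomy algebra on
the quotient by a parallel distribution is attained on a single transversal disc,
although the connection need not descend to the space of leaves. In
Section~\ref{secMetrics} we construct the metrics. Section~\ref{secK} is devoted
to pseudo-K\"ahler manifolds, and Section~\ref{secEx} contains examples.

\section{Preliminaries}\label{secPrel}

Manifolds are smooth and connected. The holonomy algebra of a torsion-free
connection is called an \emph{affine holonomy algebra}. The words \emph{holonomy
algebra} without further specification refer to a Levi-Civita connection. By the
Ambrose-Singer theorem, the holonomy algebra of any connection is spanned by the
curvature operators transported to the base point.

Let $V=\Real^{p,q}$. We identify $\so(V)$ with $\Lambda^2V$ by
$(x\wedge y)z=\la x,z\ra y-\la y,z\ra x$. Consider a flag of isotropic subspaces
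$$0=N_0\subsetneq N_1\subsetneq\dots\subsetneq N_k,\qquad k\geq0,$$
and put $W_i=N_{i-1}^\perp/N_i^\perp$, $E=N_k^\perp/N_k$. The stabilizer of the
flag is
$$\p=\l\ltimes\n,\qquad \l=\gl(W_1)\oplus\dots\oplus\gl(W_k)\oplus\so(E),$$
where $\n$ acts trivially on all $W_i$ and on $E$. The image of an algebra $\h$ in
$\gl(W)$, for a subquotient $W$, is denoted by $\h_W$.

We call $\h\subset\l$ \emph{reduced} if it is irreducible on each $W_i$ and
preserves no non-zero isotropic subspace of $E$. In this case all invariant
subspaces of $E$ are non-degenerate, so $E$ is an orthogonal sum of irreducible
subspaces.

For an arbitrary $\g\subset\so(V)$, choose a maximal $\g$-invariant isotropic
flag. Then $\g\subset\p$, and the image $\h$ of $\g$ in $\l$ is reduced. The
kernel $\g\cap\n$ is the largest ideal of $\g$ consisting of nilpotent
endomorphisms. We call $\g\cap\n$ \emph{the nilpotent radical} and $\h$ \emph{the
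reductive part} of $\g$. The $\h$-module $V$ is the semisimplification of the
$\g$-module $V$, so it does not depend on the flag. For subalgebras of $\u(p,q)$
we use the same notation with $V=\Co^{p,q}$ and complex subspaces; then
$\l=\bigoplus\gl(W_i,\Co)\oplus\u(E)$.

For a single isotropic subspace $N\neq0$ we write
$$Q=V/N^\perp,\qquad E=N^\perp/N,\qquad \p_N=(\gl(Q)\oplus\so(E))\ltimes\n_N,
\qquad \n_N=N\wedge N^\perp.$$
If $\dim V>2$, then any algebra containing $\n_N$ is \emph{weakly irreducible},
i.e., it preserves no proper non-degenerate subspace. Indeed, an orthogonal
projector $\Pi$ commuting with $n\wedge y$ satisfies $n\cdot\Pi y=y\cdot\Pi n$ in
$S^2V$. Hence $\Pi$ is scalar on $N^\perp$, and this forces $\Pi=0$ or $\Pi=\id$.

For $\k\subset\so(E)$, let $\P(\k)$ be the space of linear maps $P:E\to\k$ with
$$\la P(x)y,z\ra+\la P(y)z,x\ra+\la P(z)x,y\ra=0.$$
The algebra $\k$ is a \emph{weak Berger algebra} if the images of these maps span
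it. Holonomy algebras have this property, since $R(\cdot,y)\in\P(\k)$ for each
curvature tensor $R$ with values in $\k$. For a complex algebra
$\k\subset\gl(Q)$, the prolongations are
$\k^{(r)}=(S^{r+1}Q^*\otimes Q)\cap(S^rQ^*\otimes\k)$.

We will use the following known results.
\begin{itemize}
\item[(A)] If $E$ is Euclidean, then each weak Berger subalgebra of $\so(E)$ is a
Riemannian holonomy algebra \cite{Leistner}.
\item[(B)] An irreducible Riemannian holonomy algebra is either the holonomy
algebra of a symmetric space, or one of $\su(n)$, $\symp(n)$, $\g_2$, $\spin(7)$.
The algebras $\u(p,q)$, $\su(p,q)$, $\symp(p,q)$, $\g_2$, $\g_2^*$, $\g_2^\Co$,
$\spin(7)$, $\spin(4,3)$, $\spin(7,\Co)$ are holonomy algebras of analytic metrics
\cite[Table I and \S1.6]{Bryant}.
\item[(C)] Let $\k\subset\gl(Q)$ be an irreducible complex algebra with
$\k^{(1)}\neq0$. Then either $\k$ is one of $\gl(Q)$, $\sl(Q)$, $\symp(Q)$,
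$\Co\oplus\symp(Q)$, or $\k^{(2)}=0$, $\k^{(1)}\simeq Q^*$ and
$Q\oplus\k\oplus\k^{(1)}$ is a simple graded Lie algebra. For $\dim Q\geq4$ it
holds that $(\Co\oplus\symp(Q))^{(1)}=\symp(Q)^{(1)}$. See \cite{KN}.
\end{itemize}

\section{The Classification Theorems}\label{secMain}

\begin{theorem}\label{ThMain}
Let $V=\Real^{p,q}$ and let $\h\subset\l$ be reduced. The following conditions are
equivalent:
\begin{itemize}
\item[1)] $\h$ is the reductive part of a holonomy algebra $\g\subset\p$;
\item[2)] $\h\ltimes\n$ is a holonomy algebra;
\item[3)] one of the following holds:
\begin{itemize}
\item[a)] $k=0$, and $\h=\bigoplus\h_i$, where $E=\bigoplus E_i$ is an orthogonal
sum and each $\h_i\subset\so(E_i)$ is an irreducible holonomy algebra (zero if
$\dim E_i=1$);
\item[b)] $k=1$, $\dim W_1=1$, and $\h_E$ is as in a);
\item[c)] $k\geq2$ and $\dim W_1=1$;
\item[d)] $k\geq1$, $\dim W_1\geq2$, and $\h_{W_1}$ is an irreducible affine
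holonomy algebra.
\end{itemize}
\end{itemize}
In case c) with $N_2\neq N_2^\perp$, and in case d) with $N_1\neq N_1^\perp$, the
algebra $\h\ltimes\n$ is the holonomy algebra of a Ricci-flat metric.
\end{theorem}

The irreducible algebras appearing in a) and d) are the subject of the
classifications of Berger \cite{Ber55,Ber57} and of Merkulov and Schwachh\"ofer
\cite{MS}; see also the remark at the end of this section.

For the pseudo-K\"ahler case, consider the following real subalgebras of
$\gl(n,\Co)$, $n\geq2$.
\begin{itemize}
\item[(K1)] The complex algebras $\gl(n,\Co)$, $\sl(n,\Co)$, $\symp(n,\Co)$, and
the complexified isotropy algebras of the irreducible Hermitian symmetric spaces,
acting on the holomorphic tangent space.
\item[(K2)] $\sl(n,\Co)\oplus\z$, where $\z\subset\Co\id$ is a real line.
\item[(K3)] $\u(r,s)$ and $\su(r,s)$ with $r+s=n$; the real forms $\symp(r,s)$,
$2r+2s=n$, and $\symp(n,\Real)$ of $\symp(n,\Co)$; the holonomy algebras of
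pseudo-Hermitian symmetric spaces that are irreducible over $\Co$.
\item[(K4)] $\sl(n,\Real)\oplus\z$ and $\sl(n/2,\Qu)\oplus\z$, where
$\z\subset\Co\id$ is any real subspace.
\end{itemize}

\begin{theorem}\label{ThK}
Let $V=\Co^{p,q}$ and let $\h\subset\l$ be reduced. The following conditions are
equivalent:
\begin{itemize}
\item[1)] $\h$ is the reductive part of the holonomy algebra $\g\subset\p$ of a
pseudo-K\"ahler manifold;
\item[2)] $\h\ltimes\n$ is the holonomy algebra of an analytic pseudo-K\"ahler
metric;
\item[3)] one of the following holds:
\begin{itemize}
\item[a)] $k=0$, and $\h=\bigoplus\h_i$, where $E=\bigoplus E_i$ is an orthogonal
sum, $\h_i\subset\u(E_i)$, and either $\dim_\Co E_i=1$ or $\h_i$ belongs to (K3);
\item[b)] $k\geq1$ and $\dim_\Co W_1=1$;
\item[c)] $k\geq1$ and $\h_{W_1}$ is conjugate to one of the algebras (K1)--(K4).
\end{itemize}
\end{itemize}
\end{theorem}

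Theorem~\ref{ThK} is proved in Section~\ref{secK}. Theorem~\ref{ThMain} follows
from the next criterion, in which no reductivity is assumed.

\begin{theorem}\label{ThCrit}
Let $N\subset\Real^{p,q}$ be a non-zero isotropic subspace and let
$\g\subset\p_N$ be a subalgebra. Consider the condition
$$(*)\qquad\begin{cases}
\g_Q\ \text{is an affine holonomy algebra},&\text{if }\dim N\geq2,\\
\g_E\ \text{is a weak Berger algebra},&\text{if }\dim N=1.
\end{cases}$$
If $\g$ is a holonomy algebra, then $(*)$ holds. If $(*)$ holds and
$\n_N\subset\g$, then $\g$ is a holonomy algebra. If in addition $\dim N\geq2$ and
$E\neq0$, then the metric may be chosen Ricci-flat.
\end{theorem}

{\bf Proof of Theorem \ref{ThMain}.} Clearly 2) implies 1). If $k=0$, then 1)
implies a) by Proposition~\ref{propWeak} below, and a) implies 2) by taking
products.

Let $k\geq1$ and apply Theorem~\ref{ThCrit} with $N=N_1$. Note that
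$\n_{N_i}\subset\n$ for all $i$. If $\dim W_1\geq2$, then $(*)$ is condition d).
If $\dim W_1=1$ and $k=1$, then $(*)$ is condition b) by
Proposition~\ref{propWeak}. If $\dim W_1=1$ and $k\geq2$, then $\h\ltimes\n$
always satisfies $(*)$: apply Lemma~\ref{lemPar} to the isotropic subspace
$N_2/N_1\subset N_1^\perp/N_1$. The last statement follows from
Theorem~\ref{ThCrit} with $N=N_2$ and $N=N_1$, respectively.

Theorem~\ref{ThCrit} is proved in Sections \ref{secNec} and \ref{secMetrics}. \qed

\begin{corol}
Let $0=U_0\subsetneq\dots\subsetneq U_m=U$, $m\geq2$, be a flag in a real vector
space, and let $\h\subset\bigoplus\gl(U_i/U_{i-1})$ be irreducible on each
$U_i/U_{i-1}$. Then $\h$ is induced by an affine holonomy algebra preserving the
flag if and only if either $U/U_{m-1}$ is a line, or $\h_{U/U_{m-1}}$ is an affine
holonomy algebra.
\end{corol}

{\it Proof.} The condition is necessary by Proposition~\ref{propSlice}.
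Conversely, apply Theorem~\ref{ThMain} to $V=U\oplus U^*$ with the flag of the
annihilators of the $U_i$, and then apply Proposition~\ref{propSlice} to $V/U^*$.
\qed

\medskip
For some reductive parts, Theorem~\ref{ThMain} determines the whole algebra.

\begin{corol}\label{corFull}
Let $k=1$, $E\neq0$, and let $\h$ be reduced, with an orthogonal decomposition
$E=\bigoplus E_i$ into irreducible subspaces. Suppose that the $\h$-modules
$M_i=\Hom(W_1,E_i)$ are irreducible, non-trivial and pairwise non-isomorphic. Then
a weakly irreducible $\g\subset\p$ with reductive part $\h$ is a holonomy algebra
if and only if $\g=\h\ltimes\n$ and $\h$ satisfies b) or d) of
Theorem~\ref{ThMain}.
\end{corol}

{\it Proof.} We have $\n=\bigoplus M_i\oplus\Lambda^2N_1$ and
$[\n,\n]=\Lambda^2N_1$. Modulo $\Lambda^2N_1$, the ideal $\g\cap\n$ is the sum of
some of the $M_i$. If $M_j$ is missing, then $\g$ defines a cocycle $\h\to M_j$.
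Since $\h$ is reductive and $M_j$ is a non-trivial irreducible module, this
cocycle is a coboundary. Then a conjugate of $\g$ preserves $E_j$, which is
impossible. Hence no $M_j$ is missing, and $\n\subset\g$. \qed

\medskip
{\bf Remark.} The closest earlier result is that of Galaev \cite{G13}, who showed
that an arbitrary subalgebra of $\so(r,s)$ appears in a holonomy algebra of
signature $(r+2,s+2)$. Our metrics for $\dim N\geq2$ combine the Riemann extension
\cite{PW} with an auxiliary connection, and for $\dim N=1$ we adapt the
construction of \cite{G06}. For $\dim_\Co N=1$, the potentials of
Section~\ref{secK} are close to those of \cite{G19}. The construction in
Section~\ref{secTw} is a version of Penrose's non-linear graviton \cite{Penrose}.

Many of the algebras (K1)--(K4) are known affine holonomy algebras
\cite{Bryant,MS}. The algebras (K4) with $n\geq3$ and $\z\not\subset\Real\id$ are
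irreducible over $\Real$, and they include the algebra $\u^*(2m)$ studied by
Hitchin \cite{Hitchin}. They are not printed in the tables of \cite{MS}, but by
Proposition~\ref{propReal} they have to be counted in case d) of
Theorem~\ref{ThMain}. Our proofs do not use the tables of \cite{MS}.

\section{Necessary conditions}\label{secNec}

\subsection{Quotients by parallel distributions}

\begin{prop}\label{propSlice}
Let $\nabla$ be a torsion-free connection on $M$, and let $\mathcal D$ be a
parallel distribution of codimension $m\geq2$. Then the holonomy algebra $\k$ of
the induced connection on $Q=TM/\mathcal D$ is the holonomy algebra of a
torsion-free connection on a contractible $m$-manifold.
\end{prop}

{\it Proof.} Let $\pi:TM\to Q$ be the projection and $d=\dim\k$. Choose paths
$\gamma_1,\dots,\gamma_d$ from the base point, and vectors $X_j,Y_j$ at their
end-points, such that the transported operators $R(X_j,Y_j)|_Q$ form a basis of
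$\k$.

Form a single path $\gamma$ as follows. For each $j$ in turn, follow $\gamma_j$,
run back and forth along a short arc through its end-point tangent to $X_j$, and
return along $\gamma_j$. Parametrize $\gamma$ smoothly so that $\gamma'(t_j)=X_j$
for some $t_j$. Retraced pieces do not contribute to the parallel transport
$\tau_t$ along $\gamma$. Hence the operators
\begin{equation}\label{eqbasis}
\tau_{t_j}^{-1}\,R(\gamma'(t_j),Y_j)\,\tau_{t_j}|_Q,\qquad j=1,\dots,d,
\end{equation}
are linearly independent.

This property persists under $C^1$-small changes of $\gamma$ and small changes of
the $Y_j$. Since $m\geq2$, Thom's transversality theorem allows us to assume that
$\pi\gamma'$ vanishes nowhere. We may also assume that $\pi Y_j$ is not
proportional to $\pi\gamma'(t_j)$. Choose a complement to $\mathcal D$ along
$\gamma$ that contains $\gamma'$ and all $Y_j$, and a frame
$\gamma',Z_2,\dots,Z_m$ of this complement. Let
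$$f(t,s)=\exp_{\gamma(t)}\textstyle\sum s_iZ_i(t),$$
where $(t,s)$ runs over the product $B$ of an interval and a small ball. Then
$\pi\circ df:TB\to f^*Q$ is an isomorphism, so $f^*\nabla$ is an affine connection
on $B$. Its torsion is the pull-back of $d^\nabla\pi=0$. Its holonomy algebra is
contained in $\k$ and contains the operators \eqref{eqbasis}, so it equals $\k$.
\qed

\medskip
This gives the necessity of $(*)$ for $\dim N\geq2$.

Let $\dim N=1$, and let $R$ be a curvature tensor with values in
$\g\subset\p_N$. Fix $y\in V$. The cyclic sum of $\la R(x,y)z,w\ra$ over
$x,z,w\in N^\perp$ vanishes. For $x\in N$ this shows that $R(x,y)|_E=0$. Hence
$x\mapsto R(x,y)|_E$ defines an element of $\P(\g_E)$. The bivectors $x\wedge y$
with $x\in N^\perp$ span $\Lambda^2V$. Thus $\g_E$ is a weak Berger algebra
whenever $\g$ is a holonomy algebra.

\subsection{Weak Berger algebras}

\begin{prop}\label{propWeak}
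Suppose that $\k\subset\so(E)$ preserves no non-zero isotropic subspace. Then $\k$
is a weak Berger algebra if and only if it is as in case a) of
Theorem~\ref{ThMain}.
\end{prop}

{\it Proof.} Only the direct implication needs a proof. If $E=E'\oplus E''$ is an
orthogonal invariant decomposition and $P\in\P(\k)$, then the cyclic identity
shows that $P(E')$ annihilates $E''$. Consequently,
\begin{equation}\label{eqsplit}
\k=(\k\cap\so(E'))\oplus(\k\cap\so(E'')),
\end{equation}
and both summands are weak Berger algebras. We may therefore assume that $\k$ is
irreducible and $\dim E\geq2$.

The algebraic hull of $\k_\Co$ is completely reducible. Hence it is the
complexification of a compact algebra $\u\subset\so(E_0)$, where $E_0$ is a
Euclidean real form of $E_\Co$. The images of the elements of $\P(\u)$ span an
ideal $\u_0\subset\u$. This ideal is a weak Berger algebra, and
$\k_\Co\subset(\u_0)_\Co$. By (A), $\u_0$ is a Riemannian holonomy algebra. So
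$(\u_0)_\Co$ is algebraic, and $\u_0=\u$.

Write $\u=\bigoplus\u_j$ as the sum of irreducible holonomy algebras. By the
complex version of \eqref{eqsplit}, $\k_\Co=\bigoplus(\k_\Co\cap(\u_j)_\Co)$. An
algebra and its hull have the same commutant, and the center of each $\u_j$ has
dimension at most one. Hence $\k_\Co=\u_\Co$. As $\k$ is irreducible, there is
either one summand $\u_j$, or two summands whose complexifications are
interchanged by the conjugation.

Suppose that the $\u_j$ are holonomy algebras of symmetric spaces. Then $\k_\Co$
has an invariant curvature tensor with image $\k_\Co$. Surjectivity is a Zariski
open condition, so there is a real tensor with this property. Thus $\k$ is the
holonomy algebra of a symmetric space.

Otherwise $\u_j$ is $\su(n)$, $\symp(n)$, $\g_2$ or $\spin(7)$. Then the
irreducible algebra $\k$ is one of $\su(r,s)$, $\symp(r,s)$, $\g_2$, $\g_2^*$,
$\g_2^\Co$, $\spin(7)$, $\spin(4,3)$, $\spin(7,\Co)$, and we apply (B). \qed

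\begin{lem}\label{lemPar}
If $N\subset E$ is a non-zero isotropic subspace and
$\n_N\subset\k\subset\p_N\subset\so(E)$, then $\k$ is a weak Berger algebra.
\end{lem}

{\it Proof.} For $n\in N$ and $y\in N^\perp$, the map
$x\mapsto\la y,x\ra\,n\wedge y$ belongs to $\P(\k)$. The images of these maps span
$\n_N$. Let $A\in\k$. The 2-form $\la A\cdot,\cdot\ra$ vanishes on $N\times N$, so
there is a linear map $S:E\to N^\perp$ with
$\la Sx,y\ra-\la Sy,x\ra=\la Ax,y\ra$. Then
$P(x)=\la n,x\ra A+n\wedge Sx$ belongs to $\P(\k)$. For $n\neq0$ its image
contains $A$ modulo $\n_N$. \qed

\section{Construction of the metrics}\label{secMetrics}

Let $\n_N\subset\g\subset\p_N$ satisfy $(*)$. Put
$\g_0=\g/\n_N\subset\gl(Q)\oplus\so(E)$ and $\a=\g_0\cap\so(E)$. We identify $V$
with $Q\oplus E\oplus N$, where $N=Q^*$. We first construct metrics whose holonomy
algebra is contained in $\g$ and projects onto $\g_0$. Then we modify them so that
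the holonomy algebra contains $\n_N$.

\begin{lem}\label{lemSpan}
Let $r(t)$ be a function on an interval with values in a finite-dimensional vector
space, and let $b_1,\dots,b_m$ be vectors in this space. There exist polynomials
$\psi_j$ such that the span of the values of $r(t)+\sum\psi_j(t)b_j$ contains all
$b_j$.
\end{lem}

{\it Proof.} Take the $\psi_j$ linearly independent modulo the span of the
components of $r$. Then a linear form vanishing on all the values vanishes on each
$b_j$. \qed

\begin{lem}\label{lemTor}
Let $\nabla^0$ be a metric connection preserving an isotropic distribution $N$,
and let $T(X,Y,Z)=g(T(X,Y),Z)$ be its torsion. Suppose that $T$ vanishes whenever
an argument lies in $N$, and that
$$T(Y,Z,X)=0,\qquad T(Y,X,Z)=T(Z,X,Y)\qquad\text{for all }Y,Z\in N^\perp.$$
Then the Levi-Civita connection is $\nabla^0+S$, where $S$ takes values in $\n_N$.
\end{lem}

{\it Proof.} We have
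\begin{equation}\label{eqS}
2g(S_XY,Z)=-T(X,Y,Z)+T(Y,Z,X)-T(Z,X,Y).
\end{equation}
This vanishes if $Y\in N$, and also if $Y,Z\in N^\perp$. \qed

\subsection{The case $\dim N\geq2$}\label{secBig}

By Proposition~\ref{propSlice} with $\mathcal D=0$, the algebra $\g_Q$ is realized
on a contractible manifold $B$. Thus on $B$ there are a $Q$-valued coframe
$\theta$ and a $\g_Q$-valued connection form $\omega$ with holonomy algebra
$\g_Q$, such that $d\theta=-\omega\wedge\theta$. Lift $\omega$ to a $\g_0$-valued
form $(\omega,A)$.

We may assume that $(\omega,A)$ has holonomy algebra $\g_0$. To see this, take
coordinates $t,y,\dots$ on an open subset of $B$, and let $c(t)$ be the $t$-axis.
Let $a_j$ be a basis of the ideal $\a$, and let $a_j(t)\in\a$ be its parallel
transport along $c$. Add to $A$ the form $y\sum\psi_j(t)a_j(t)\,dt$, cut off away
from an arc of $c$. The parallel transport along the arc does not change, while
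the value of the curvature on $(\partial_y,\partial_t)$ changes there by
$\sum\psi_j(t)a_j(t)$. By Lemma~\ref{lemSpan}, for suitable $\psi_j$ the holonomy
algebra contains $\a$. It projects onto $\g_Q$, so it equals $\g_0$.

Let $M=B\times E\times Q^*$, with points $(x,z,v)$. For any function
$H:B\times E\to S^2Q^*$ put
\begin{equation}\label{eqmetric}
\zeta=dz+Az,\qquad \kappa=dv-\omega^tv+H(\theta,\cdot),\qquad
g=2\kappa(\theta)+\la\zeta,\zeta\ra.
\end{equation}
The coframe $(\theta,\zeta,\kappa)$ identifies the tangent spaces with $V$. Let
$\nabla^0$ be the metric connection with the form $(\omega,A,-\omega^t)$. If
$(\Omega,F)$ is the curvature of $(\omega,A)$, then the components of the torsion
of $\nabla^0$ in $Q$, $E$ and $N$ are
$$0,\qquad Fz,\qquad -\Omega^tv+\nabla^0H\wedge\theta.$$
The second component is a combination of the forms $\theta\wedge\theta$, and the
third one of the forms $\theta\wedge\theta$ and $\zeta\wedge\theta$. So
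$T(X,Y,Z)=0$ if one argument lies in $N$ or two arguments lie in $N^\perp$.
Lemma~\ref{lemTor} shows that, for every $H$, the holonomy algebra of $g$ is
contained in $\g$ and projects onto $\g_0$.

\subsection{The case $\dim N=1$}

If $E=0$, then $\g$ is realized by a Lorentzian surface of constant curvature. Let
$E\neq0$. By $(*)$, there are linear maps $\hat P_j:E\to\g_0$ whose images span
$\g_0$ and whose $\so(E)$-components belong to $\P(\g_E)$. Let $B=\Real$ with the
coordinate $u$, and define $\chi(u,z)\in\gl(Q)=\Real$ and $a(u,z)\in\so(E)$ by
$$(\chi,a)=\textstyle\sum_j u^j\hat P_j(z).$$
For any function $H(u,z)$, define $g$ by the last formula in \eqref{eqmetric} with
$$\theta=du,\qquad \zeta=dz+b\,du,\quad b=\tfrac23\,a(u,z)z,\qquad
\kappa=dv+(H-\chi v)\,du.$$
The connection $\nabla^0$ with the form $(\chi,a,-\chi)\,du$ has the torsion
components
$$0,\qquad (d_zb-a\,dz)\wedge du,\qquad (d_zH-v\,d_z\chi)\wedge du.$$
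The cyclic identity gives
$\la\partial_eb,e'\ra-\la\partial_{e'}b,e\ra=2\la ae,e'\ra$ for $e,e'\in E$. Thus
$\la\partial_eb-ae,e'\ra$ is symmetric in $e,e'$, and Lemma~\ref{lemTor} applies.

The form $(\chi,a)\,du$ vanishes at $z=0$. There its curvature takes the values
$\sum u^j\hat P_j(e)$, which span $\g_0$. So again, for every $H$, the holonomy
algebra is contained in $\g$ and projects onto $\g_0$.

\subsection{The nilpotent radical}\label{secNil}

Start with any $H$. Let $c(t)$ be a short geodesic not tangent to $N^\perp$. Its
projection to $B$ is an embedded arc, and we extend $t$ to a function on a
neighbourhood of this arc.

Let $n\in N$ and $y,\tilde y\in N^\perp\cap(c')^\perp$ be parallel fields along
$c$. The covector $g(n,\cdot)$ extends to a 1-form $\alpha$ on $B$. The covector
$g(y,\cdot)$ annihilates $N$ and $c'$. Hence there is a function $f(x,z)$, affine
in $z$, such that $f=0$ and $df=g(y,\cdot)$ along $c$. Let $\tilde f$ be the
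similar function for $\tilde y$. If $\tilde y\in N$, we take $\tilde f$
independent of $z$.

Add to $g$ the term $\psi(t)f\tilde f\alpha^2$, cut off by a function on $B$. This
is a change of $H$. The added term and its first derivatives vanish along $c$. So
the parallel transport along $c$ is unchanged, and the curvature tensor along $c$
changes by a non-zero constant multiple of
\begin{equation}\label{eqdR}
\psi(t)\,\big((y\wedge n)\otimes(\tilde y\wedge n)+(\tilde y\wedge n)\otimes(y\wedge n)\big).
\end{equation}
If $\tilde y\wedge n\neq0$ and $\psi(t)\neq0$, then the image of this tensor
contains $y\wedge n$.

The elements $y\wedge n$ with $n\in N$ and $y\in N^\perp\cap(c')^\perp$ span
$\n_N$. If $\dim N=1$, take $\tilde y=y$. If $\dim N\geq2$, fix a non-zero
$\tilde y\in N\cap(c')^\perp$, and let $n$ run over a basis of $N$ containing no
multiple of $\tilde y$. In both cases we get finitely many tensors of the form
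\eqref{eqdR} whose images span $\n_N$. Add all the corresponding terms to $g$, and
apply Lemma~\ref{lemSpan} to the curvature tensor transported along $c$. For
suitable polynomials $\psi$ the holonomy algebra contains $\n_N$, so it equals
$\g$.

Note that for $\dim N\geq2$ the terms added to $H$ are affine in $z$.

\subsection{Ricci-flat metrics}

Let $\dim N\geq2$. Modulo $\n_N$, the curvature of \eqref{eqmetric} is pulled back
from $B$. Therefore $g(R(X,Y)Z,W)=0$ if $X\in N^\perp$ and either $Z\in N$ or
$Z,W\in N^\perp$. Together with the symmetries of $R$, this gives
$\Ric(X,\cdot)=0$ for $X\in N^\perp$. For $X,Y\in Q$, the part of the trace
$\Ric(X,Y)$ taken over $N\oplus Q$ equals
$$\rho(X,Y)=\Ric^B(X,Y)+\Ric^B(Y,X).$$

It remains to find the trace over $E$. We have
$R=R^0+d^{\nabla^0}S+\frac12[S,S]$. Here $R^0$ preserves $Q$, and $[S,S]$ takes
values in $N\wedge N$. The tensor $g(S_XY,Z)$ vanishes if one argument lies in $N$
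or two lie in $N^\perp$, and $T(e,X)\in N$ for $e\in E$. Using \eqref{eqS}, we get
$$g(R(e,X)Y,e')=\partial_e\,g(S_XY,e')
=-\tfrac12\la F(X,Y)e,e'\ra-\partial_e\partial_{e'}H(X,Y).$$
Hence $\Ric=\rho-\Delta_zH$.

If $E\neq0$, start the construction of Section~\ref{secNil} with
$H=\la z,z\ra\rho/(2\dim E)$. The added terms are affine in $z$, so the resulting
metric is Ricci-flat. Theorem~\ref{ThCrit} is proved. \qed

\section{Pseudo-K\"ahler metrics}\label{secK}

Let $B$ be a neighbourhood of $0$ in $Q=\Co^n$, with the coordinate $u$. Let
$\Phi:B\to Q$ be a real analytic map such that $D=\partial\Phi/\partial u$ is
invertible. Then
$$\nabla^\Phi=d+D^{-1}\partial D$$
is a torsion-free connection on $T^{1,0}B$ with curvature of type $(1,1)$. For
example, the Levi-Civita connection of a pseudo-K\"ahler potential $f$ corresponds
to $\Phi=\partial f/\partial\bar u$. Theorem~\ref{ThK} rests on three
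propositions.

\begin{prop}\label{propList}
Let $\mathcal D$ be a parallel complex distribution on a pseudo-K\"ahler manifold.
Suppose that the holonomy algebra $\h$ on $Q=TM/\mathcal D$ is irreducible over
$\Co$, and $n=\dim_\Co Q\geq2$. Then $\h$ is one of the algebras (K1)--(K4).
\end{prop}

\begin{prop}\label{propPot}
Let $N\subset V=\Co^{p,q}$ be a non-zero complex isotropic subspace, and let
$\g\subset\p_N\cap\u(V)$ contain $\n_N\cap\u(V)$. If $\g_Q$ is the holonomy
algebra of some $\nabla^\Phi$, then $\g$ is the holonomy algebra of an analytic
pseudo-K\"ahler metric.
\end{prop}

\begin{prop}\label{propReal}
Each real subalgebra of $\gl(1,\Co)$, and each of the algebras (K1)--(K4), is the
holonomy algebra of some $\nabla^\Phi$.
\end{prop}

{\bf Proof of Theorem \ref{ThK}.} For $k\geq1$, apply the propositions with
$N=N_1$ and $\mathcal D=N_1^\perp$. For $k=0$, the holonomy algebra splits by
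\eqref{eqsplit}, and Proposition~\ref{propList} applies to each summand. The
algebras in the list that preserve a Hermitian form are exactly those in (K3). For
these algebras, the connection $\nabla^\Phi$ is the Levi-Civita connection of the
parallel Hermitian metric, and we take products. \qed

\subsection{Proof of Proposition \ref{propList}}

We may assume that $M$ is simply connected. Let $\hat\h=\h+i\h$ and
$\cc=\h\cap i\h$. Then $\cc$ is a complex ideal of $\hat\h$, and $\h/\cc$ is a
real form of $\hat\h/\cc$.

For $Z,W\in T^{1,0}M$, let $R^+(Z,\bar W)\in\hat\h$ be the action of
$R(Z,\bar W)$ on $Q$. The Bianchi identity
$R(Z,\bar W)Z'=R(Z',\bar W)Z$ shows that $R^+(Z,\bar W)=0$ for $Z\in\mathcal D$,
and that $R^+(\cdot,\bar W)\in\hat\h^{(1)}$. Hence $\hat\h$ is spanned by the
values of the elements of $\hat\h^{(1)}$. By (C), $\hat\h$ belongs to (K1), and we
may assume that $\h\neq\hat\h$.

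The form $R^+$ taken modulo $\cc$ is real with respect to $\h/\cc$. So for
$W\in\mathcal D$ we have $R^+(\cdot,\bar W)\in\cc^{(1)}$. Consequently, if
$\cc^{(1)}=0$, then the curvature descends to a tensor on $Q$.

{\bf Suppose that $\hat\h^{(2)}=0$.} The module $\hat\h^{(1)}$ is irreducible and
its values span $\hat\h$, so $\cc^{(1)}=0$. By the second Bianchi identity,
$(\nabla_{Z'}R^+)(Z,\bar W)Z''$ is symmetric in $Z,Z',Z''$. It therefore defines
an element of $\hat\h^{(2)}=0$, i.e., $\nabla^{1,0}R^+=0$. By reality,
$\nabla^{0,1}R^+$ vanishes modulo $\cc$. Since $\cc^{(1)}=0$, it vanishes.

Thus $R^+$ defines an invariant curvature tensor on $Q$ with image $\h$, and $\h$
is the holonomy algebra of a symmetric space. The non-zero invariant map
$\bar Q\to\hat\h^{(1)}\simeq Q^*$ is, by Schur's lemma, a multiple of a
non-degenerate Hermitian form. Hence $\h$ belongs to (K3).

{\bf Suppose that $\hat\h$ is $\sl(Q)$, $\symp(Q)$ or $\gl(Q)$.} In the first two
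cases $\h$ is a real form of $\hat\h$, and all real forms are in the list. In the
third case $\h=\h'\oplus\z$, where $\h'$ is $\sl(Q)$ or its real form, and
$0\neq\z\subset\Co\id$. It remains to show that $\z=i\Real$ if $\h'=\su(r,s)$ and
$n\geq3$.

In this case $\cc\subset\Co\id$, so $\cc^{(1)}=0$. Let $h$ be the Hermitian form
preserved by $\h'$. The curvature acts on $h$ as the multiplication by a 2-form
$\kappa$. Putting $r(x,y,z,w)=h(R^+(x,\bar y)z,w)$, we get
$$r(x,y,z,w)-\overline{r(y,x,w,z)}=\kappa(x,\bar y)\,h(z,w).$$
The first term is symmetric in $x,z$, and the second one in $y,w$. After
alternation in both pairs, we see that the wedge product of $\kappa$ with the
K\"ahler form of $h$ is zero. Since $n\geq3$, this gives $\kappa=0$. Hence
$\h\subset\u(r,s)$. \qed

\subsection{Proof of Proposition \ref{propPot}}

All data below are analytic, so shrinking the domains does not change the holonomy
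algebras. Let $\g_0\subset\gl(Q)\oplus\u(E)$ be the image of $\g$, and
$\a=\g_0\cap\u(E)$.

In a suitable frame, $\nabla^\Phi$ has a $\g_Q$-valued connection form $\omega$.
Its curvature is of type $(1,1)$, so $\omega^{0,1}=\gamma^{-1}\bar\partial\gamma$,
where $\gamma$ takes values in the local Lie group of $\g_Q\otimes\Co$. Lift
$\gamma$ to a map $\hat\gamma$ into the local Lie group of $\g_0\otimes\Co$. Let
$\hat\omega$ be the real $\g_0$-valued form with
$\hat\omega^{0,1}=\hat\gamma^{-1}\bar\partial\hat\gamma$. It lifts $\omega$, and
its curvature is of type $(1,1)$.

Take $t$, $y$, $c$, $a_j(t)$ as in Section~\ref{secBig}, and put
$a=\sum\psi_j(t)a_j(t)$. Replace $\hat\gamma$ by $\hat\gamma\exp(iy^2a)$. Then
$\hat\omega$ changes by $2iy(\bar\partial y-\partial y)a+O(y^2)$, and the
curvature along $c$ changes by $4i\,\partial y\wedge\bar\partial y\;a$. By
Lemma~\ref{lemSpan} we may assume that $\hat\omega$ has holonomy algebra $\g_0$.
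The $\u(E)$-component of $\hat\omega$ is the Chern connection of a holomorphic
Hermitian bundle. Let $G(u)$ be the matrix of its metric in a holomorphic frame.

Consider the potential
$$f(v,z,u)=2\re\big(\bar v^t\Phi(u)\big)+\bar z^tG(u)z+\re\varphi(z,u),
\qquad v\in\Co^n,\ z\in E,$$
where $\varphi$ is holomorphic in $z$. Order the columns of its complex Hessian as
$v,z,u$ and the rows as $\bar u,\bar z,\bar v$. The Hessian is then block upper
triangular, with the diagonal blocks $\bar D^t$, $G$, $D$. Hence the fields
$\partial_v$ span a parallel isotropic distribution $N$, and the induced
connection on $Q\oplus E$ is $\hat\omega$. For every $\varphi$, the holonomy
algebra is contained in $\g$ and projects onto $\g_0$.

Take a short geodesic $c$ not tangent to $N^\perp$. Let $\alpha$ and $\beta$ be
linearly independent parallel $(1,0)$-covectors along $c$ with
$$\alpha|_{N^\perp}=0,\quad \re\alpha(c')=0,\qquad \beta|_N=0,\quad\beta(c')=0.$$
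There are a real function $y(u)$ and a function $\ell(z,u)$, complex affine in
$z$, that vanish on $c$ and satisfy $\partial y=\alpha$, $d\ell=\beta$ along $c$.

Add to $\varphi$ the term $\psi(t)y^4$ or $\psi(t)\ell y^3$. The parallel
transport along $c$ does not change. The components $R_{a\bar bc\bar d}$ along $c$
change by a non-zero constant multiple of
$$\psi(t)\,\alpha_a\bar\alpha_b\alpha_c\bar\alpha_d\qquad\text{or}\qquad
\psi(t)\big((\beta_a\alpha_c+\alpha_a\beta_c)\bar\alpha_b\bar\alpha_d
+\alpha_a\alpha_c(\bar\beta_b\bar\alpha_d+\bar\alpha_b\bar\beta_d)\big),$$
respectively. (The first term does not require $\beta$.) Evaluating on $(X,\bar X)$
with $\alpha(X)=1$ and $\beta(X)=0$, we get the Hermitian forms
$\alpha\otimes\bar\alpha$ and $\beta\otimes\bar\alpha+\alpha\otimes\bar\beta$.
Such forms span $i(\n_N\cap\u(V))$. By Lemma~\ref{lemSpan}, a finite sum of these
terms gives a metric with the holonomy algebra $\g$. \qed

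\subsection{Proof of Proposition \ref{propReal}}\label{secTw}

For $n=1$, take $\Phi$ with $D=\exp(\zeta|u|^2+\zeta'|u|^4)$, where
$\zeta,\zeta'\in\Co$, as in \cite{G19}. The holonomy algebra is
$i(\Real\zeta+\Real\zeta')$. The algebras $\u(r,s)$, $\su(r,s)$ and the symmetric
entries of (K3) are realized by analytic pseudo-K\"ahler metrics, see (B).

\medskip
{\bf The algebras (K1) and (K2).} Let $\k$ be an algebra from (K1). Regard a basis
$X_1,\dots,X_m$ of $\k^{(1)}$ as a set of quadratic vector fields on $Q$, and put
$X_w=\sum_j w_2^{j+1}X_j$. Let
$$\Phi(u,w)=\exp(X_w)\Big(\int_0^{u_1}e^{\zeta\tau w_1}d\tau,\ u_2,\dots,u_n\Big),$$
and set $w=\bar u$. For (K1) take $\zeta=0$. Then the connection form has values
in $\k$. For (K2) take $\k=\sl(n,\Co)$ and $\z=i\zeta\Real$. Then
$\det D=e^{\zeta|u_1|^2}$, so the holonomy algebra projects onto $\z$ in the
center.

Consider the holomorphic extension of the connection to independent variables
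$u,w$. It acts on $Q\oplus\bar Q$, and its holonomy algebra is the
complexification of the real one. The connection form vanishes along the
$w_2$-axis. On this axis the operator $R(\partial_{w_2},\partial_{u_i})$ acts on
$Q$ as $2(\partial_{w_2}X_w)(e_i,\cdot)$. It acts on $\bar Q$ trivially, because
$D^{-1}\partial_{u_2}D=O(|w|^2)$. These operators span $\k\oplus0$. Hence the real
holonomy algebra contains $\k$, as required.

\medskip
{\bf The algebras (K4), $\symp(r,s)$ and $\symp(n,\Real)$.} Write the algebra as
$\h'\oplus\z$. Here $\h'$ is the centralizer in $\sl(Q)$ or in $\symp(Q)$ of an
antilinear map $J$ with $J^2=\varepsilon=\pm1$. In the symplectic case $\z=0$, and
$J$ takes the symplectic form $\varpi$ to its conjugate.

Let $s$ be a quadratic form and $P$ a homogeneous cubic vector field on $Q$. The
same letters denote the corresponding symmetric multilinear maps. The total space
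of $\mathcal O(1)\otimes Q$ over $\Co P^1$ has the charts $(\lambda,\xi)$ and
$(\mu,\eta)=(1/\lambda,\xi/\lambda)$. On their intersection consider the vector
field
$$Y=s(\xi)\,\partial_\lambda+\lambda^{-1}P(\xi)\,\partial_\xi
=-s(\eta)\,\partial_\mu+\mu^{-1}\big(P(\eta)-s(\eta)\eta\big)\,\partial_\eta.$$
Let $\Y$ be the complex vector space of the fields $Y$ satisfying the following
conditions:
\begin{center}
\begin{tabular}{l|l}
$\z=\Co$& no condition\\
$\z=\Real$& $s=0$\\
$\z=0$& $s=0$ and $\dv P=0$; in the symplectic case $P$ is Hamiltonian\\
$\z=ia\Real$, $\re a=-n/2$& $\dv P=(1-a)s$
\end{tabular}
\end{center}
The last line covers all non-real lines $\z$. Its condition means that $Y$
preserves the multivalued form
$$\Omega=\lambda^{a-1}d\lambda\wedge d^n\xi=-\mu^{\bar a-1}d\mu\wedge d^n\eta.$$

The antiholomorphic involution
$\sigma(\lambda,\xi)=(\varepsilon/\bar\lambda,J\xi/\bar\lambda)$ interchanges the
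two charts and preserves $\Y$. The fields with $\sigma_*Y=-Y$ form a real form of
$\Y$, so they are Zariski dense in $\Y$. Take such a field. Glue small
neighbourhoods of the discs $\{|\lambda|<2,\ \xi=0\}$ and $\{|\mu|<2,\ \eta=0\}$
by means of $\exp Y$. We obtain a complex manifold with the real structure
$\sigma$.

Since $Y$ vanishes to second order on the zero section, this section is still a
rational curve with the normal bundle $\mathcal O(1)^n$. By Kodaira's theorem
\cite{Kodaira}, it belongs to a $2n$-dimensional family of curves $L$, whose
tangent space at $L$ is the space of sections of the normal bundle of $L$. In the
two charts these curves are graphs
$$\xi=u+\lambda\Psi+O(\lambda^2),\qquad \eta=w+\mu\Phi+O(\mu^2),$$
and $(u,w)$ are coordinates on the family. Put $D=\partial_u\Phi$ and
$D'=\partial_w\Psi$. The involution $\sigma$ gives
$\Psi(u,w)=J^{-1}\Phi(Jw,J^{-1}u)$. We restrict $\Phi$ to the real curves, i.e.,
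to $w=J^{-1}u$. There $D'=J^{-1}DJ$.

\begin{lem}
The holonomy algebra of $\nabla^\Phi$ is contained in $\h'\oplus\z$.
\end{lem}

{\it Proof.} Let $t$ be a coordinate on $L$, close to $\lambda$, with
$\lambda\sim\lambda_1t$ at $t=0$ and $\mu\sim\mu_1/t$ at $t=\infty$. Put
$\phi=(\lambda_1\mu_1)^{-1}$. Let $\nu$ be the normal field corresponding to a
variation with $\delta u=0$. Then $\nu/t$ is also a holomorphic normal field. It
vanishes at $\infty$, its value at $0$ is $\lambda_1D'\delta w$, and its
derivative with respect to $\mu$ at $\infty$ is $\delta w/\mu_1$. Therefore
$$DD'=\phi\,\id.$$

On the real curves consider the antilinear endomorphism $I=J^{-1}D=D'J^{-1}$. We
have $D^{-1}\partial D=\partial\log\phi-(\partial D')D'^{-1}$, and this gives
\begin{equation}\label{eqI}
\nabla^\Phi I=\partial\log\phi\otimes I.
\end{equation}
At the origin $I=J^{-1}$. Hence the traceless part of each element of the holonomy
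algebra commutes with $J$. This settles the case $\z=\Co$.

If $s=0$, then we may take $t=\lambda$. Then $\phi=1$ and $I$ is parallel, which
settles the case $\z=\Real$.

Let $\nu_1,\dots,\nu_n$ be the normal fields with $\delta u=0$ and
$\delta w=e_i$. If $Y$ preserves $\Omega$, then
$t^{-a-n}\,\Omega(t\partial_t,\nu_1,\dots,\nu_n)$ is a holomorphic function on
$L$, hence a constant. Comparing its values at $0$ and $\infty$, we get
$$\det D'=\phi^{a+n},\qquad \det D=\phi^{-a}.$$
On the real curves $\det D'=\overline{\det D}$, so $\phi$ is real. The trace of
the curvature is $-a\,\bar\partial\partial\log\phi$, and it takes values in
$ia\Real$.

If $s=0$ and $\dv P=0$, then the same formulas give $\det D=1$. If $P$ is
Hamiltonian, then the functions $t^{-2}\varpi(\nu_i,\nu_j)$ are constant, so $D'$
and $D$ are symplectic. \qed

\medskip
It remains to choose $Y$ so that the equality holds. Up to terms of order greater
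than three in $(u,w)$, the map $\exp Y$ takes the graph of $\xi(\lambda)$ to the
graph of
$$\xi(\lambda)+\lambda^{-1}P(u+\lambda w)-s(u+\lambda w)\,w.$$
This function must equal $\lambda w+\Phi+O(1/\lambda)$. Therefore
$$\Phi=u+3P(u,u,w)-s(u,u)w+\cdots,\qquad
\Psi=w-3P(u,w,w)+2s(u,w)w+\cdots,$$
and $\phi=1+2s(u,w)+\cdots$. Thus the complex span of the curvature operators at
the origin contains the operators
\begin{equation}\label{eqops}
3P(x,y,\cdot)-s(x,\cdot)\,y,\qquad x,y\in Q.
\end{equation}

Consider the condition that the traceless parts of the operators \eqref{eqops}
generate $\sl(Q)$, or $\symp(Q)$ in the symplectic case. It is Zariski open on
$\Y$, and it is satisfied for some $Y$. Indeed, for $s=0$ and
$P=\sum\xi_i^3e_{i+1}$, with indices modulo $n$, we get the matrix units
$E_{i+1,i}$, which generate $\sl(Q)$. In the symplectic case, take as the
Hamiltonian the sum of the fourth powers of linear forms whose squares form a
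basis of $S^2Q^*$. Under this condition the holonomy algebra contains $\h'$.

The trace of \eqref{eqops} is $(\dv P-s)(x,y)$. If $\dim\z=1$, this form is
non-zero for generic $Y\in\Y$, so the holonomy algebra projects onto $\z$.

Let $\z=\Co$. By \eqref{eqI}, the curvature at the origin acts on $I$ through a
non-zero multiple of $s$. If the projection of the holonomy algebra to the center
were contained in a real line, then the forms $\dv P-s$ and $s$ would be linearly
dependent. This is not so for generic $Y$.

Thus a generic field with $\sigma_*Y=-Y$ gives the holonomy algebra
$\h'\oplus\z$. \qed

\section{Examples}\label{secEx}

{\bf Small index.} In Lorentzian signature, a holonomy algebra preserving an
isotropic line has $k=1$ and $\dim W_1=1$. Case b) of Theorem~\ref{ThMain} is then
Leistner's theorem, and the algebras $\h\ltimes\n$ are those of types 1, 2 and 3
from \cite{BBI93}. In Lorentz-K\"ahler signature, case b) of Theorem~\ref{ThK}
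gives the family $\g^\k$ from \cite{G19}.

\medskip
{\bf Two parallel isotropic vectors.} Let $\dim N=2$, and let $\k\subset\so(r,s)$,
$r+s>0$, be any subalgebra. By Theorem~\ref{ThCrit},
$\k\ltimes\n_N\subset\so(r+2,s+2)$ is the holonomy algebra of a Ricci-flat metric.
So the phenomenon found in \cite{G13} persists for Ricci-flat metrics.

\medskip
{\bf The order of the factors.} Let $\h=\sl(2,\Real)$, $k=2$, $E=0$, and let the
spaces $W_i$ be $\Real^2$ and $S^5\Real^2$. The signature is $(8,8)$. If
$W_1=\Real^2$, then $\h\ltimes\n$ is the holonomy algebra of a Ricci-flat metric
only if the condition $N_1\neq N_1^\perp$ of Theorem~\ref{ThMain} can be used; it
holds here, since $\dim N_1=2$ and $\dim N_1^\perp=14$, so such a metric exists.
If $W_1=S^5\Real^2$, then no holonomy algebra $\g\subset\p$ has the reductive part
$\h$, because this representation fails Berger's first criterion
\cite[\S1.4]{Bryant}.

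\end{document}
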